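# Decay Exponents of the Bose-Hubbard Superfluid with On-Site or Long-Range Two-Body Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how interactions modify the algebraic decay of the density in the Bose-Hubbard model with two-body losses. Starting from the exact ground state, we prove a formula for the decay exponent of the full Lindblad dynamics, to first order in the inverse filling and in the thermodynamic limit. No condensate is assumed. On the chain, the exponent drifts from $-1$ as $\sqrt t$, with an amplitude that we obtain explicitly for every ratio of interaction to loss rate. On the square lattice, it reaches the interaction-dependent plateau $-1+U/4\pi J$. In three or more dimensions the shift vanishes. The same laws hold for on-site losses and for all summable power-law losses.

## I. Introduction

Two-body losses can be engineered in optical lattices [1,2] and occur naturally for polar molecules [3]. Mean-field theory predicts that the density decays as $1/t$, whatever the elastic interaction. Deviations from this law are a direct measure of the correlations of the gas.

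Despres, Mazza and Schirò [4] studied a Bose-Hubbard superfluid after losses are switched on. They integrated Bogolyubov equations numerically and fitted power laws. They reported an interaction-dependent exponent on the chain, also for long-range losses, and no interaction dependence in two or more dimensions.

Liu, Shi and Wang [5] derived a Lee-Huang-Yang correction to the loss rate in three dimensions. Bouchoule, Schemmer and Henkel [6] found the limiting phonon temperature when the losses are adiabatic. Hosseinabadi and Moessner [7] developed a kinetic theory of the dilute gas without elastic interactions. It identifies two as the upper critical dimension, with a logarithmic correction there. In one dimension it gives a late $t^{-1/2}$ decay, as for strong losses [8], with further regimes on the lattice. These works rely on approximate closures, and none gives the exponent of Ref. [4].

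In this work we compute that exponent and prove the result for the many-body master equation. Let $J$ be the hopping, $U$ the interaction, $\tilde\gamma$ the total pair-loss rate and $D$ the dimension. After the initial transient, and to first order in the inverse filling,

$$
b(t)+1\simeq
\begin{cases}
\frac23A(U/\tilde\gamma)\,\tilde\gamma\sqrt{t/J}, & D=1,\\[2pt]
U/(4\pi J), & D=2,\\[2pt]
0, & D\ge3,
\end{cases}\tag{1}
$$

where $A$ is an explicit function. This changes the picture of Ref. [4]. The exponent of the chain is not constant, and it is the square lattice that has a constant, interaction-dependent shift.

Section II defines the model, and Sec. III relates the exact dynamics to the Bogolyubov equations. Sections IV, V and VI treat the chain, long-range losses and higher dimensions. We conclude in Sec. VII. The longer proofs are in the Appendices.

## II. Model and quench protocol

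On a periodic hypercubic lattice with $L^D$ sites we take

$$
H=J\sum_{\langle RR'\rangle}(a_R-a_{R'})^\dagger(a_R-a_{R'})+\frac U2\sum_Rn_R(n_R-1),\qquad J,U>0 .
$$

This differs from the usual Hamiltonian by a multiple of the particle number, which does not affect the density. The dispersion is $\epsilon_k=4J\sum_i\sin^2(k_i/2)$.

Observables evolve with $\mathcal L=i[H,\cdot]+\mathcal D$, where

$$
\mathcal DO=\sum_{R,R'}\Big(L_{RR'}^\dagger OL_{RR'}-\tfrac12\{L_{RR'}^\dagger L_{RR'},O\}\Big),\qquad L_{RR'}=\sqrt{\gamma(R-R')}\,a_Ra_{R'} .
$$

We assume that the kernel $\gamma\ge0$ is even, that $\sum_R|R|^\delta\gamma(R)<\infty$ for some $\delta\in(0,1]$, and that its Fourier transform $\hat\gamma(k)$ is strictly positive. On the finite lattice it is periodized. On-site losses correspond to $\gamma(R)=\gamma\delta_{R,0}$.

The initial state is the ground state of $H$ with $\bar nL^D$ particles. We set

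$$
\tilde\gamma=\hat\gamma(0),\quad w_k=\frac{\hat\gamma(k)}{\tilde\gamma},\quad \lambda=\frac U{\tilde\gamma},\quad t_0=\frac1{2\tilde\gamma\bar n},\quad s=t+t_0 ,
$$

and write $\int_k=\int d^Dk/(2\pi)^D$. The mean-field density is $\nu=1/(2\tilde\gamma s)$. We define the exponent of the exact density $n(t)$ by

$$
b(t)=\frac{d\ln n}{d\ln s},
$$

so that mean-field theory gives $b=-1$ at all times.

## III. Theoretical methods

### A. Bogolyubov equations

Let $S_k$ and $\Pi_k$ be the variances of the density and phase quadratures, equal to one in a coherent state. Let $Y_k$ be their symmetrized covariance. With $z=\epsilon_ks$, $\theta=s\,d/ds$ and $w=w_k$, the linearized dynamics is

$$
\begin{aligned}
\theta S&=2zY-(1+2w)S+1+w,\\
\theta Y&=z\Pi-(z+\lambda)S-(1+w)Y,\\
\theta\Pi&=-2(z+\lambda)Y-\Pi+1+w .
\end{aligned}\tag{2}
$$

At $s=t_0$ we impose $S=1/\Pi=\sqrt{\epsilon_k/(\epsilon_k+2U\bar n)}$ and $Y=0$. These are the $k\neq0$ equations of Ref. [4], with the condensate density replaced by $\nu$. Time enters only through $z$.

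We will need the functions

$$
I(s)=\int_kw_k(S_k-1),\qquad \varphi(s)=-\frac2s\int_{t_0}^ss'I(s')\,ds',\qquad \beta(s)=-2sI(s)-\varphi(s).\tag{3}
$$

### B. Exact dynamics at large filling

**Theorem 1.** *Fix $D$, $J$, $u=U\bar n$ and the kernel $g=\bar n\gamma$. Let $\bar n\to\infty$ with $L^D/\bar n\to\infty$. For every $t\ge0$, the exact Lindblad dynamics satisfies*

$$
n(t)=\nu\,[1+\tilde\gamma\varphi(s)+o(\tilde\gamma)],\qquad b(t)=-1+\tilde\gamma\beta(s)+o(\tilde\gamma).
$$

Here $\tilde\gamma\propto1/\bar n$, as in the large-filling expansion of Ref. [9]. The thermodynamic limit may be taken first. This matters on the chain, where the Bogolyubov depletion diverges with $L$ and one cannot expand around a condensate.

*Proof.* The master equation gives $\dot n=-2\sum_R\gamma(R)\langle n_0n_R\rangle+2\gamma(0)n$. For $\Delta=n-\nu$ this reads

$$
\dot\Delta+\frac{2\Delta}s=-2\sum_R\gamma(R)\langle(n_0-\nu)(n_R-\nu)\rangle+2\gamma(0)n .
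$$

Appendix A proves that the sum is bounded on finite time intervals and that

$$
\sum_R\gamma(R)\langle(n_0-\nu)(n_R-\nu)\rangle\longrightarrow\frac1{2s}\int_kw_kS_k .\tag{4}
$$

Since $2\gamma(0)\nu\to s^{-1}\int_kw_k$, the right-hand side of the equation for $\Delta$ tends to $-I/s$. Dominated convergence gives $2s\Delta\to\varphi$. Finally, $b+1=(s\dot\Delta+\Delta)/n$, so $(b+1)/\tilde\gamma\to-2sI-\varphi$. ∎

## IV. Decay of the density on the chain

For $w=1$, Eqs. (2) have a unique solution that is analytic at $z=0$. We denote its value of $S-1$ by $X(z)$, and define

$$
A(\lambda)=-\frac1{2\pi}\int_0^\infty\frac{X(z)}{\sqrt z}\,dz .
$$

The long-wavelength modes forget the initial state and approach this solution. Its value $S(0)=2/3$ agrees with the phonon temperature of Ref. [6]. The integral also involves the non-adiabatic and particle-like modes.

**Theorem 2.** *For $D=1$ and $s\to\infty$,*

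$$
\varphi(s)=\tfrac43A(\lambda)\sqrt{s/J}+o(\sqrt s),\qquad \beta(s)=\tfrac23A(\lambda)\sqrt{s/J}+o(\sqrt s).
$$

*The amplitude is*

$$
A(\lambda)=\sqrt{2/\pi}\;\mathrm{Re}\big(e^{i\pi/4}c\,N_{1/2}\big),\tag{5}
$$

*where $N_\sigma=\int_0^1y^\sigma N(y)\,dy$,*

$$
N(y)=(1-y)^{-i\lambda}\,{}_2F_1\!\Big(-\frac{1+i\lambda}2,\frac{3-i\lambda}2;1-i\lambda;1-y^2\Big),
$$

*and $c$ is the unique complex number with $\mathrm{Re}(cN_1)=1/6$ and $\mathrm{Im}(cN_2)=-\lambda/12$. In particular,*

$$
A(0)=\frac{2\sqrt\pi}5\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\approx0.081,\qquad A(\lambda)\sim\frac\pi{16}\sqrt\lambda\quad(\lambda\to\infty).\tag{6}
$$

The proof is in Appendices B and C.

For $U\gg\tilde\gamma$, the shift of the exponent is $\frac\pi{24}\sqrt{U\tilde\gamma t/J}$. It grows with $U$, which accounts for the slower decay found in Ref. [4]. For $U\ll\tilde\gamma$, it is about $0.054\,\tilde\gamma\sqrt{t/J}$, so the losses alone already slow the decay. In both cases the shift grows with time, and a fitted exponent depends on the fitting window.

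## V. Long-range losses

The kernel $\gamma(R)=\Gamma_0(1+|R|)^{-\alpha}$ satisfies our assumptions for every $\alpha>D$. Only the positivity of $\hat\gamma$ needs a comment. The function $(1+r)^{-\alpha}$ is a positive mixture of exponentials $e^{-r/\ell}$. Each has a strictly positive Fourier transform on $\mathbb R^D$, and Poisson summation transfers this property to the lattice.

The asymptotic exponents therefore depend on $\Gamma_0$ and $\alpha$ only through $\tilde\gamma$. This proves the equivalence of on-site and long-range losses observed in Ref. [4]. It holds up to the threshold $\alpha=D$, where $\tilde\gamma$ diverges.

## VI. Lossy dynamics in two and higher dimensions

**Theorem 3.** *For $D=2$ there is a constant $c_2$ such that, as $s\to\infty$,*

$$
\varphi(s)=\frac{\lambda}{4\pi J}\ln s+c_2+o(1),\qquad \beta(s)\to\frac\lambda{4\pi J}.
$$

*For $D\ge3$, $\varphi$ has a finite limit and $\beta\to0$.*

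The proof is in Appendix B.

The plateau $\tilde\gamma\beta=U/4\pi J$ is independent of the filling and of the strength and range of the losses. It comes from the tail $S_k-1\simeq-U\nu/\epsilon_k$, whose integral is logarithmic in two dimensions and is cut off at $\epsilon_k\sim1/s$. This is the familiar logarithm of two-dimensional scattering. The argument for $U$-independence in Ref. [4] neglects $U\nu$ against $\epsilon_k$, and so omits it.

The shift is easy to miss in a fit. It is below $0.04$ for $U\le J/2$, and the slope in $\ln t$ is $(t/s)\,b$ rather than $b$. For $\bar n=1$ and $\tilde\gamma=0.1J$, this factor is still $0.91$ at $t=50/J$.

## VII. Conclusion

We have obtained the first correction to the decay exponent of a lossy Bose-Hubbard superfluid in every dimension, and proved it for the exact dynamics.

The order of the limits matters. Theorem 1 takes the large-filling limit at an arbitrary fixed time, and Theorems 2 and 3 then give the large-time form of the correction. The filling does not appear in Eq. (1), but at unit filling that equation is a Bogolyubov prediction whose error we have not bounded. We also make no claim about $t\to\infty$ at fixed filling. On the chain, the correction becomes of order one at $t\sim J/(\tilde\gamma A)^2$. Connecting this scale to the kinetic regimes of Ref. [7] remains open.

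## Appendix A: Convergence of the density fluctuations

We prove Eq. (4) using only gauge-invariant fields. We first follow their characteristic functions, as in the theory of dissipative fluctuation operators [10]. An energy identity then gives convergence of second moments, a device known from dissipative wave equations [11].

Throughout, $t\in[0,T]$, $\eta=\bar n^{-1/2}$, $m=t_0/s$ and $\tilde g=\bar n\tilde\gamma$. Constants do not depend on $\bar n$ or $L$. The state is translation invariant, and we represent it by a purifying vector.

### 1. Local fields

For a bond $e=(R,R')$, let $\nabla_ef=f_{R'}-f_R$, so that $J\nabla^T\nabla=\epsilon$. Define

$$
q_R=\eta(n_R-\nu),\qquad j_e=-i\eta(a_R^\dagger a_{R'}-a_{R'}^\dagger a_R),
$$

$$
d_e=(a_R-a_{R'})/\sqrt2,\qquad K_e=d_e^\dagger d_e,\qquad M_e=n_R+n_{R'} .
$$

The operator $M_e$ commutes with $K_e$, $\nabla_eq$ and $j_e$, and $0\le K_e\le M_e$. The two-mode Casimir identity gives

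$$
(\nabla_eq)^2+j_e^2=\eta^2[4K_e(M_e-K_e)+2M_e]\le4\eta^2M_e(K_e+\tfrac12).\tag{A1}
$$

Call a unit vector $\psi$ *tame* if all the norms $\|q_R\psi\|$ and $\|d_e\psi\|$ are bounded by a constant. Then $\|n_R\psi\|$ and $\|K_e\psi\|$ are $O(\eta^{-2})$.

Let $N'$ be $M_e$, or $n_R$ with $R\notin e$. Writing $N'$ in terms of $\nu$ and $q$, we find $\langle N'K_e\rangle\le C\eta^{-2}+C\eta^{-1}\|K_e\psi\|\le C\eta^{-3}$. Therefore

$$
\|K_e\psi\|\le C\eta^{-3/2},\qquad\|j_e\psi\|\le C\eta^{-1/2},\qquad\|(\eta^2a_R^\dagger a_{R'}-m)\psi\|\le C\eta^{1/2},\tag{A2}
$$

the last bound for sites at distance at most two. To obtain it, write $a_{R'}-a_R$ as a sum of operators $\pm\sqrt2\,d_e$ and use $\|a_R^\dagger d_e\psi\|^2\le\langle(N'+1)K_e\rangle$.

For tame $\psi,\psi'$ we also have $|\langle\psi',j_e\psi\rangle|\le C$. On the subspace $M_e\le4\bar n$ this follows from (A1). The component of $\psi'$ in the complement has norm $O(\eta)$, and there we use (A2).

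For a pair $\xi=(f,h)$ of real summable test functions, periodized on the torus, set

$$
\Phi(\xi)=\sum_Rf_Rq_R+\sum_eh_ej_e=\eta\,a^\dagger\mathsf Ba+\text{const},\qquad W_\tau=e^{i\tau\Phi}.
$$

The matrix $\mathsf B$ is Hermitian and of range one, with row sums $v=f+i\nabla^Th$. Since $W_{-\tau}aW_\tau=e^{i\tau\eta\mathsf B}a=a+O(\eta)a$, the operators $W_\tau$ preserve tameness.

### 2. Energy balance

Let

$$
E=2J\sum_e\langle K_e+\tfrac12\rangle+\frac u2\langle q_0^2\rangle,
$$

where $\sum_e$ runs over the $D$ bonds starting at the origin. This equals $\langle H\rangle/L^D$ up to an affine function of $n$, so the Hamiltonian part of $\mathcal L$ conserves it.

Put $\Lambda_R=\sum_{R'}\gamma(R-R')n_{R'}=\tilde gm+\eta(g*q)_R$ and $\Lambda_e=\Lambda_R+\Lambda_{R'}$. Let $\gamma_0$ and $\gamma_e$ be the values of the kernel on a site and on a bond. From $\mathcal D(a_R^\dagger a_{R'})=-a_R^\dagger(\Lambda_R+\Lambda_{R'})a_{R'}$ we obtain

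$$
\mathcal D(2K_e)=-2(\Lambda_e-\gamma_0-\gamma_e)K_e-\nabla_eq\,\nabla_e(g*q)+(\gamma_0-\gamma_e)M_e .
$$

The jumps of $n_R$ have drift $-2n_R(\Lambda_R-\gamma_0)$ and second moment $2n_R\Lambda_R+2\gamma_0n_R^2-4\gamma_0n_R$. At any site this gives

$$
(\partial_t+\mathcal D)q^2=-4\Lambda q^2-4mq(g*q)+4\eta\gamma_0qn+\eta^2(2n\Lambda+2\gamma_0n^2-4\gamma_0n).
$$

Hence

$$
\dot E=-P+\Sigma+o(1)(1+E),\qquad\Sigma=\int_k(\tilde g+\hat g)(m\epsilon+um^2),\tag{A3}
$$

$$
P=J\sum_e\big\langle2\Lambda_e(K_e+\tfrac12)+\nabla_eq\,\nabla_e(g*q)\big\rangle+2u\big\langle\Lambda_0q_0^2+mq_0(g*q)_0\big\rangle .
$$

All four terms of $P$ are nonnegative. Indeed, $\Lambda_e\ge0$ commutes with $K_e$, and $\hat g\ge0$.

By Eqs. (2), the Bogolyubov counterparts

$$
E_B=\frac14\int_k\Big[\epsilon\Pi+\Big(\epsilon+\frac\lambda s\Big)S\Big],\qquad P_B=\frac1{4s}\int_k\Big[\epsilon\Pi+\epsilon(1+2w)S+\frac{2\lambda}s(1+w)S\Big]
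$$

satisfy $\dot E_B=-P_B+\Sigma$. Initially, $E_B(0)=\frac12\int_k\sqrt{\epsilon(\epsilon+2u)}$.

We claim that

$$
\limsup E(0)\le E_B(0).\tag{A4}
$$

By the Perron-Frobenius theorem, the bosonic ground state is also the unique ground state for distinguishable particles. Dropping the terms of $H$ that involve one particle, or adding a particle in the constant orbital, shows that the ground-state energies obey $0\le\mathcal E_{N+1}-\mathcal E_N\le UN/L^D$. Thus $\mathcal E_{N_0}\le\mathcal E_N+u|N-N_0|$ for all $N$, where $N_0=\bar nL^D$.

Take a displaced squeezed vacuum of density $\bar n$, with quadrature variances $\sigma_k=\sqrt{(\epsilon_k+\mu_0)/(\epsilon_k+\mu_0+2u)}$ and $1/\sigma_k$, for some $\mu_0>0$. By Wick's theorem, its number variance is $O(\bar nL^D)$ and its value of $E$ tends to $\frac14\int_k[\epsilon/\sigma+(\epsilon+2u)\sigma]$. The number fluctuations cost $O(\sqrt{\bar n/L^D})$ per site. Letting $\mu_0\to0$ proves (A4).

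By (A3) and (A4), $E$ is bounded on $[0,T]$. The evolved state is therefore tame, and the sum in Eq. (4) is bounded.

### 3. Characteristic functions

The fields obey the exact equations

$$
(\partial_t+\mathcal L)q=J\nabla^Tj-2m(\tilde gq+g*q)-2\eta q(g*q)+2\eta\gamma_0n,
$$

$$
\mathcal Lj_e=-\nabla_e\epsilon q-\frac U2\{\nabla_eq,M_e-2K_e\}-(\Lambda_e-\gamma_0-\gamma_e)j_e+\eta J\sum\pm(a_1-a_2)^\dagger(a_1-a_2).
$$

The last sum has $4D$ terms, each involving two sites at distance at most two. Their linear part is

$$
\dot q=J\nabla^Tj-2m(\tilde gq+g*q),\qquad\dot j=-\nabla(\epsilon+2um)q-2\tilde gmj .\tag{A5}
$$

The remainders are of the types $\eta qq$, $\eta qj$, $\eta^2qK$, $\eta d^\dagger d$, $\eta^2j$ and $\eta^3n$. By (A2), their matrix elements between tame vectors are $O(\eta^{1/2})$.

Let $\xi_t$ solve the adjoint of (A5), which is a bounded evolution on $\ell^1$. The linear terms in $(\partial_t+\mathcal L)\Phi(\xi_t)$ then cancel, leaving only these remainders.

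The product rule $\mathcal L(OO')=(\mathcal LO)O'+O\mathcal LO'+\sum[L^\dagger,O][O',L]$ and Duhamel's formula give

$$
(\partial_t+\mathcal L)W_1=i\int_0^1W_\tau\,[(\partial_t+\mathcal L)\Phi]\,W_{1-\tau}\,d\tau-\sum_{R,R'}\int W_{\tau_1}\mathcal C_{RR'}^\dagger W_{\tau_2}\mathcal C_{RR'}W_{\tau_3}.
$$

The second integral is over the simplex $\tau_1+\tau_2+\tau_3=1$, of measure $1/2$, and

$$
\mathcal C_{RR'}=[\Phi,L_{RR'}]=-\eta^2\sqrt{g(R-R')}\,[(\mathsf Ba)_Ra_{R'}+a_R(\mathsf Ba)_{R'}].
$$

The first integral has expectation $O(\eta^{1/2})$. In the second, moving $W_{\tau_2}$ through $\mathcal C$ costs $O(\eta)$. The product $\mathcal C^\dagger\mathcal C$ consists of monomials

$$
\eta^4a_1^\dagger a_2^\dagger a_3a_4=(\eta^2a_1^\dagger a_3)(\eta^2a_2^\dagger a_4)+O(\eta^2),
$$

where the sites in each factor are at distance at most two. By (A2), each monomial equals $m^2+O(\eta^{1/2})$ between tame vectors. The coefficients are absolutely summable because $g$ and $\xi$ are. Up to $o(1)$, we may thus replace $\sum\mathcal C^\dagger\mathcal C$ by

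$$
Q(\xi)=m^2\sum_{R,R'}g(R-R')|v_R+v_{R'}|^2=\frac ms\int_k(1+w)\big(|\hat f|^2+|\widehat{\nabla^Th}|^2\big).
$$

For $\chi_t(\xi)=\langle e^{i\Phi(\xi)}\rangle_t$ we obtain

$$
\chi_t(\xi_t)=\chi_0(\xi_0)\exp\Big(-\frac12\int_0^tQ(\xi_{t'})\,dt'\Big)+o(1).\tag{A6}
$$

With $q=\sqrt m\,x$ and $j=\sqrt m\,\nabla p$, the drift (A5) and the noise $Q$ are exactly those of Eqs. (2). In other words, the Bogolyubov variance

$$
V_t(\xi)=m\int_k\Big[S|\hat f|^2+2Y\,\mathrm{Re}\big(\hat f^*\widehat{\nabla^Th}\big)+\Pi|\widehat{\nabla^Th}|^2\Big]
$$

satisfies $V_t(\xi_t)=V_0(\xi_0)+\int_0^tQ$.

### 4. The initial state

The matrix elements of $q$ and $j$ between tame vectors are bounded, so $\chi_0$ is uniformly Lipschitz on bounded subsets of $\ell^1$. We pass to a subsequence along which it converges. The final limit will not depend on this choice.

On tame vectors, $e^{i\tau\Phi'}\Phi e^{-i\tau\Phi'}=\Phi+i\tau[\Phi',\Phi]+O(\eta)$. By (A2),

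$$
[\Phi,\Phi']=2i(f\cdot\nabla^Th'-f'\cdot\nabla^Th)+O(\eta^{1/2}).
$$

Differentiating $e^{i\tau\Phi}e^{i\tau\Phi'}e^{-i\tau(\Phi+\Phi')}$ in $\tau$ gives the Weyl relations with an error $O(\eta^{1/2})$. The limit of $\chi_0$ is thus a regular, translation-invariant state on the Weyl algebra. Its GNS representation has a vector $\Omega$ and self-adjoint fields obeying the above commutation relation [12]. The distribution of each $\Phi(\xi)$ converges to that of the corresponding field in $\Omega$.

We use the following form of Fatou's lemma. Suppose that an observable $O$ converges in distribution, and that a projector $\mathbb 1_G$ commutes with $O$ and has expectation tending to one. Then $\liminf\langle\mathbb 1_GO^2\rangle$ is at least the second moment of the limit law. This follows by truncating $O^2$.

Since $\eta^2M_e\to2$ in probability, this lemma and (A1) give

$$
\liminf E(0)\ge E_\infty:=\frac J4\sum_e\big(\|\nabla_eq\,\Omega\|^2+\|j_e\Omega\|^2\big)+\frac u2\|q_0\Omega\|^2 .
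$$

In particular $\|\Phi(\xi)\Omega\|\le C\|\xi\|_1$. This holds first for finitely supported $\xi$, and then on $\ell^1$ by continuity of $\chi_0$.

Let $\mu$ be the spectral measure of the correlator $\langle q_0\Omega,q_R\Omega\rangle$. Let $r_e$ have Fourier transform $\widehat{\nabla^T\delta_e}/S_k(t_0)$ for $k\ne0$, and zero at $k=0$. This transform is bounded. Approximation in $L^2(\mu+dk)$ therefore defines $q(r_e)\Omega$ and preserves the commutation relation $\mathrm{Im}\langle q(r)\Omega,j(h)\Omega\rangle=r\cdot\nabla^Th$. Expanding the square gives

$$
E_\infty=E_B(0)+\frac J4\sum_e\|(j_e-iq(r_e))\Omega\|^2+\frac u2\mu(\{0\}).
$$

By (A4), the last two terms vanish. Inserting $j_e\Omega=iq(r_e)\Omega$ into the commutation relation yields $d\mu=S_k(t_0)\,d^Dk/(2\pi)^D$. The same relation shows that $\langle q(f)\Omega,j(h)\Omega\rangle$ is purely imaginary, and it fixes $\|j(h)\Omega\|$. Altogether, $\|\Phi(\xi)\Omega\|^2=V_0(\xi)$.

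### 5. Second moments

By (A6), at each time $\Phi(\xi)$ converges in distribution to a law with second moment $V_t(\xi)$.

Let $\mu_t$ be any weak limit of the spectral measures of $q$ at time $t$. Fatou's lemma gives $\int|\hat f|^2d\mu_t\ge m\int_kS|\hat f|^2$ for all finitely supported real $f$. Both measures are even, so

$$
d\mu_t\ge mS_k\,d^Dk/(2\pi)^D .\tag{A7}
$$

Moreover, $\eta^2M_e\to2m$, $\Lambda_e\to2\tilde gm$ and $\Lambda_0\to\tilde gm$ in probability. The operator $\Lambda_e$ commutes with every term of (A1), because it depends on the two sites of $e$ only through $M_e$. Applying (A1), (A7) and Fatou's lemma term by term gives

$$
\liminf E(t)\ge E_B(t),\qquad\liminf P(t)\ge P_B(t).
$$

On the other hand, (A3) and (A4) give

$$
\limsup\Big[E(t)+\int_0^tP\Big]\le E_B(t)+\int_0^tP_B .
$$

Since $P\ge0$, Fatou's lemma in time forces $E(t)\to E_B(t)$. Each of the two terms of $E$ has lower limit at least its Bogolyubov value, so each converges to that value. In particular, the two measures in (A7) have the same mass and are equal. Integrating $\hat g$ against them gives Eq. (4). ∎

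## Appendix B: Large-time behavior

Fix $\lambda$ and let $w_*=\min_kw_k>0$. All constants are uniform for $w\in[w_*,1]$.

At $z=0$, the matrix of Eqs. (2) is triangular with negative eigenvalues. There is thus a unique solution analytic at $z=0$, and it is entire in $z$ and continuous in $w$. Call its value of $S-1$ $X_w(z)$, so that $X_1=X$.

*Homogeneous solutions.* The homogeneous part of Eqs. (2) is the covariance flow of

$$
\theta x=zp-(\tfrac12+w)x,\qquad\theta p=-(z+\lambda)x-\tfrac12p .
$$

Let $\mathsf R(z,z_0)$ be its propagator. For $z_0\le4DJt_0$ and $z\ge z_0$, we claim

$$
|\mathsf R_{xx}|^2\le C\frac{z_0}z(1+z)^{-w},\qquad|\mathsf R_{xp}|^2\le C\frac{z_0}z(1+z)^{-w}\min(1,z^2).\tag{B1}
$$

For bounded $z$, put $(\tilde x,\tilde p)=\sqrt{z/z_0}\,(x,p)$. Then

$$
\tilde x'=\tilde p-\frac wz\tilde x,\qquad\Big(\tilde p-\frac\lambda w\tilde x\Big)'=-\tilde x-\frac\lambda w\tilde p .
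$$

Gronwall's inequality bounds $\tilde x$ and $\tilde p$. If $\tilde x(z_0)=0$, the first equation also gives $|\tilde x|\le Cz$.

For large $z$, put $\kappa=w+i\lambda$ and $\mathsf a=x+ip$. Then $\theta\mathsf a=-iz\mathsf a-\frac12\mathsf a-\frac12\kappa(\mathsf a+\bar{\mathsf a})$. The quantity $\mathcal Q=|\mathsf a|^2+\mathrm{Re}(\kappa\bar{\mathsf a}^2/2iz)$ is comparable to $|\mathsf a|^2$ for $z\ge|\kappa|$, and it satisfies

$$
\theta\mathcal Q=-(1+w)\mathcal Q+O(\mathcal Q/z).
$$

Hence $\|\mathsf R(z,z')\|^2\le C(z'/z)^{1+w}$ for $z\ge z'\ge|\kappa|$. This proves (B1).

*Loss of memory.* At $z_0=\epsilon_kt_0$, the actual and analytic solutions differ by $O(1)$ in $S$ and $Y$, and by $O(1/|k|)$ in $\Pi$. By (B1),

$$
|S_k-1-X_{w_k}(z)|\le\frac Cs(1+z)^{-w_*}\Big[1+\frac{\min(1,z^2)}{|k|}\Big].
$$

The integral over $k$ is $O(s^{-1}\ln s)$ for $D=1$. For $D\ge2$ it is $o(1/s)$, by dominated convergence. We may therefore replace $S_k-1$ by $X_{w_k}(\epsilon_ks)$ in $I$.

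*Tail of the analytic solution.* In terms of $G=(S+\Pi-2)/4$ and $F=(S-\Pi)/4+iY/2$, Eqs. (2) read

$$
\theta G=-(1+w)G-\mathrm{Re}(\bar\kappa F),\qquad\theta F=-2izF-(1+\kappa)F-\kappa(G+\tfrac12).
$$

The pair $G=0$, $F=i\kappa/4z-\kappa^2/8z^2$ solves these equations up to $O(z^{-2})$. By Duhamel's formula, the analytic solution differs from it by $O(z^{-1-w}\ln z)$. Since $S-1=2G+2\,\mathrm{Re}F$,

$$
X_w(z)=-\frac\lambda{2(1+z)}+O\big((1+z)^{-1-w_*/2}\big).\tag{B2}
$$

*Momentum integrals.* For $D=1$, rescale $k$ by $\sqrt s$. Equation (B2) and dominated convergence give $\sqrt{Js}\,I\to-A(\lambda)$.

For $D=2$, the same rescaling shows that the remainder in (B2) contributes a convergent term to $sI$. Since $1-w_k=O(|k|^\delta)$ and $\epsilon_k=Jk^2+O(k^4)$,

$$
\int_k\frac{w_ks}{1+\epsilon_ks}=\frac{\ln s}{4\pi J}+\text{const}+o(1).
$$

Hence $sI=-\lambda\ln s/(8\pi J)+\text{const}+o(1)$.

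For $D\ge3$, dominated convergence gives $sI\to-\frac\lambda2\int_kw_k/\epsilon_k$.

Inserting these three results into Eq. (3) proves Theorem 3 and the first statement of Theorem 2. ∎

## Appendix C: The amplitude $A(\lambda)$

### 1. Explicit formula

Set $w=1$ and write $X=\sum_lx_lz^l$. Eliminating $Y$ and $\Pi$ from Eqs. (2) gives $x_0=-1/3$, $x_1=-\lambda/6$ and

$$
l(l+2)(l+4)x_{l+1}+2\lambda(2l+3)x_l+4(l+1)x_{l-1}=0,\qquad l\ge1.\tag{C1}
$$

With $\vartheta=y\,d/dy$, the function $N$ solves

$$
\vartheta^2N-i\lambda(2\vartheta-1)(yN)-(\vartheta+1)(\vartheta-3)(y^2N)=0 .
$$

Indeed, the substitution $N=(1+y)^{i\lambda}\tilde N(y^2)$ turns this into the hypergeometric equation with parameters $\big(\frac{3+i\lambda}2,\frac{-1+i\lambda}2;1\big)$, and $N$ is its solution with exponent $-i\lambda$ at $y=1$.

Multiply by $y^l$ and integrate by parts. The boundary term at $y=0$ vanishes because $N=O(\ln y)$. At $y=1$, the terms $\vartheta[(1-y^2)N]$ and $2(1-i\lambda)N$ cancel. We find

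$$
(l+1)^2N_l+i\lambda(2l+3)N_{l+1}-l(l+4)N_{l+2}=0 .
$$

It follows that, for any complex $c$, the function

$$
-2\,\mathrm{Re}\Big[c\int_0^1N(y)\,\frac{e^{2iyz}-1}{2iz}\,dy\Big]\tag{C2}
$$

has Taylor coefficients $-2\,\mathrm{Re}[c(2i)^lN_{l+1}]/(l+1)!$ that obey (C1).

The real-linear map $c\mapsto(x_0,x_1)$ is injective. If both coefficients vanish, then (C2) vanishes identically, and uniqueness of the Fourier transform gives $c=0$. The map is therefore bijective, and the conditions on $c$ in Theorem 2 make (C2) equal to $X$. Equation (5) follows from

$$
\int_0^\infty\frac{e^{2iyz}-1}{2i\,z^{3/2}}\,dz=e^{i\pi/4}\sqrt{2\pi y}.
$$

At $\lambda=0$, Gauss's summation gives $N_\sigma=\Gamma(\rho)^2/[2\Gamma(\rho+\frac32)\Gamma(\rho-\frac12)]$, with $\rho=(\sigma+1)/2$. Thus $N_1=2/3\pi$, $c=\pi/4$ and $N_{1/2}=\frac85\Gamma(3/4)^2/\Gamma(1/4)^2$. This gives the value of $A(0)$.

### 2. Large interactions

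Let $\mathcal H=z(\Pi-1)+(z+\lambda)X$. Equations (2) give

$$
\theta\mathcal H=-(2z+3\lambda)X-\lambda,\qquad(\theta+2)Y=\mathcal H-2(z+\lambda)X-\lambda .\tag{C3}
$$

Put $\zeta=z/\lambda$, $r=(2\zeta+3)/(2\zeta+2)$ and $Z=\mathcal H-rY$. Then

$$
\theta Z=-rZ+(r-1)\lambda+(2r-r^2-\theta r)Y,\qquad|2r-r^2-\theta r|\le\tfrac98 .\tag{C4}
$$

We first show that $|\mathcal H|\le C\lambda$ for all $z$ and all $\lambda\ge1$. As functions of $\lambda z$, the variables $S$, $Y/\lambda$ and $\Pi/\lambda^2$ solve a system that depends continuously on $\lambda^{-2}\in[0,1]$. Hence $\mathcal H$ and $Y$ are $O(\lambda)$ for $\lambda z\le100$.

The covariance matrix is positive at $z=0$, and the flow preserves positivity. From $Y^2\le S\Pi$ we get

$$
|Y|\le\frac{z\Pi+(z+\lambda)S}{2\sqrt{z(z+\lambda)}}\le1+\frac{|\mathcal H|+\lambda}{2\sqrt{\lambda z}} .
$$

For $\lambda z\ge100$ this implies $|Y|\le2+(|Z|+\lambda)/10$. Since $r\ge1$, Eq. (C4) then gives $|Z|\le C\lambda$, which proves the bound on $\mathcal H$.

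It follows that $Y/\lambda\to0$ at fixed $\zeta>0$. By (C4), $\mathcal H/\lambda$ converges to the bounded solution of $\theta\mathsf h=-r\mathsf h+r-1$, which is

$$
\mathsf h=\frac{\tau\cosh\tau-\sinh\tau}{\sinh^3\tau},\qquad\zeta=\sinh^2\tau .
$$

The first equation of (C3) and an integration by parts give

$$
\frac{A(\lambda)}{\sqrt\lambda}=\frac1{2\pi}\int_0^\infty\bigg[\frac{\zeta^{-1/2}}{2\zeta+3}-\frac{\mathcal H}\lambda\,\frac d{d\zeta}\frac{\zeta^{1/2}}{2\zeta+3}\bigg]d\zeta .
$$

Dominated convergence applies. Undoing the integration by parts in the limit, we obtain

$$
\frac{A(\lambda)}{\sqrt\lambda}\longrightarrow\frac1{2\pi}\int_0^\infty\frac{\sinh\tau\cosh\tau-\tau}{\sinh^3\tau}\,d\tau=\frac1{4\pi}\int_0^\infty\frac{\tau\,d\tau}{\sinh\tau}=\frac\pi{16}.
$$

This completes the proof of Theorem 2. ∎
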